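\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mv}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimH}{dim_H}

\begin{document}

\title{The Hausdorff dimension of $\calM\setminus\calL$ near $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lagrange spectrum $\calL$ and the Markov spectrum $\calM$ agree below $3$ and differ in every interval $(3,3+\eps)$. We prove that the Hausdorff dimension of their difference in this interval is
\[
\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}+O\left(\frac{\log|\log\eps|}{|\log\eps|^2}\right),
\]
where $W$ is the Lambert function and $c_0=-\log\log((3+\sqrt5)/2)$. The lower bound was known. The upper bound comes from a rigidity theorem: a half-sequence that cannot be continued to a balanced word with Markov value at most $3+\eps$ has at most $n+1$ continuations of length $n$, for all $n$ up to a constant times $|\log\eps|^2$. We also obtain a dichotomy for the local dimension of $\calL$ near $3$.
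\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lagrange and Markov spectra}

For a bi-infinite sequence $\omega$ of positive integers, put
\[
\lambda_i(\omega)=[\omega_i;\omega_{i+1},\dots]+[0;\omega_{i-1},\omega_{i-2},\dots],
\qquad \mv(\omega)=\sup_{i\in\ZZ}\lambda_i(\omega).
\]
The \emph{Markov spectrum} $\calM$ is the set of finite values of $\mv$. The \emph{Lagrange spectrum} $\calL$ is the set of finite values of $\limsup_{i\to\infty}\lambda_i$. They record, respectively, the minima of indefinite binary quadratic forms and the best approximation constants of irrational numbers. Both sets are closed, $\calL\subseteq\calM$, and $\calL$ is the closure of the set of Markov values of periodic sequences \cite{CF}. We write $\Sigma(t)=\{\omega\mid\mv(\omega)\le t\}$.

\subsection{Structure of the spectra and of their difference}

By Markov's theorem, the two spectra agree below $3$. Moreira \cite{Mor18} proved that
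\[
d(t):=\dimH(\calL\cap(-\infty,t))=\dimH(\calM\cap(-\infty,t))=\min\{1,2D(t)\}
\]
and that $d$ is continuous. Here $D(t)$ is the Hausdorff dimension of
\[
K_t=\{[0;\omega_1,\omega_2,\dots]\mid\omega\in\Sigma(t)\}.
\]
Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR} showed that
\begin{equation}\label{eq:d}
d(3+\eps)=2\cdot\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}+O\left(\frac{\log|\log\eps|}{|\log\eps|^2}\right),
\end{equation}
where $W$ is the inverse of $x\mapsto xe^x$ and $c_0=-\log\log((3+\sqrt5)/2)$. They also showed that no approximation by a $C^2$ function that is convex or concave near $0$ has an error of smaller order.

The set $\calM\setminus\calL$ is less well understood. Its dimension lies strictly between $0$ and $1$ \cite{MM,MMPV}. Erazo, Lima, Matheus, Moreira and Vieira \cite[Theorem 1.2]{ELMMV} proved that it accumulates at $3$, and in fact that
\begin{equation}\label{eq:lower}
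\dimH((\calM\setminus\calL)\cap(3,3+\eps))\ge\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}-O\left(\frac{\log|\log\eps|}{|\log\eps|^2}\right).
\end{equation}
They asked whether this dimension equals $d(3+\eps)/2$ for all small $\eps$ \cite[Question 1.4]{ELMMV}. The best upper bound that we know of is
\begin{equation}\label{eq:MV}
\frac{\log|\log\eps|-\log\log|\log\eps|+C}{|\log\eps|}
\end{equation}
for some constant $C$. It is due to Moreira and Villamil (see \cite{MV} and \cite[Remark 1.3]{ELMMV}). It shows that the ratio of the two dimensions tends to $1/2$, and it leaves a gap of order $1/|\log\eps|$.

\subsection{The Hausdorff dimension near 3}

Our starting point is combinatorial. Let $a=22$ and $b=11$. A word in $a,b$ is \emph{balanced} if the numbers of letters $a$ in any two factors of equal length differ by at most one.

A \emph{$t$-past} is a left-infinite word $P=\ldots\omega_{n-1}\omega_n$ with $\omega\in\Sigma(t)$. Its \emph{extensions} are the sequences $PS\in\Sigma(t)$. Its \emph{continuations} are the finite words $u$ such that $Pu$ is a $t$-past. We call $P$ \emph{$t$-trapped} if none of its extensions ends with an infinite balanced word in $a,b$.

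\begin{theorem}\label{thm:trapped}
There is $c_1>0$ such that, for all sufficiently small $\eps>0$ and all $n\le c_1|\log\eps|^2$, every $(3+\eps)$-trapped past has at most $n+1$ continuations of length $n$.
\end{theorem}

The description of $\Sigma(3+\eps)$ in \cite[Theorem 1.1]{EGMR} concerns windows of length comparable to $|\log\eps|$. At the much larger length $c_1|\log\eps|^2$, the total number of words is superexponential in $|\log\eps|$, by \eqref{eq:d}. A trapped past can be followed by only polynomially many of them.

Every element of $\calM\setminus\calL$ comes from a sequence that is trapped on at least one side. This leads to our main result.

\begin{theorem}\label{thm:main}
As $\eps\to0^+$,
\[
\dimH((\calM\setminus\calL)\cap(3,3+\eps))=\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}+O\left(\frac{\log|\log\eps|}{|\log\eps|^2}\right).
\]
\end{theorem}

Thus the dimension of $\calM\setminus\calL$ is determined with the same precision as in \eqref{eq:d}. In particular, the best constant in \eqref{eq:MV} is $c_0+o(1)$, and every further term of the asymptotic expansion of $W$ is also correct.

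Moreira \cite{Mor18} asked whether the local dimension
\[
d_{\rm loc}(t)=\lim_{\eta\to0}\dimH(\calL\cap(t-\eta,t+\eta))
\]
is nondecreasing on the set of accumulation points of $\calL$. This is equivalent to $d_{\rm loc}=d$ on that set, and it is known on several intervals beyond $3.05$ \cite{EJM}. Near $3$ we obtain the following.

\begin{theorem}\label{thm:local}
There is $C>0$ such that every $t=3+\eps\in\calL$ with $\eps>0$ sufficiently small satisfies
\[
d_{\rm loc}(t)=d(t)\qquad\text{or}\qquad d_{\rm loc}(t)\le C\,\frac{\log|\log\eps|}{|\log\eps|^2}.
\]
\end{theorem}

We do not prove the exact identity asked for in \cite{ELMMV}. Nor do we exclude the second alternative of Theorem~\ref{thm:local} at accumulation points of $\calL$.

Let us outline the proof. We follow \cite{MM,MMPV,EJM} in trying to escape from a past through a word lying between two of its extensions. The new ingredient is an analysis of the obstructions to this. They are minimal unbalanced words, which we call \emph{bumps}, of one critical size. Each bump has a rational slope, and its size is essentially a Markov number.

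Suppose that a trapped past branches, and that both branches branch again. Then each contains a critical bump. The slopes on the two branches drift in opposite directions, so these bumps have different slopes. On the other hand, two bumps of comparable size and different slopes must be at distance $\gg|\log\eps|^2$. The slopes $0$ and $1$, where odd runs of digits can occur, need a separate argument.

Section~\ref{sec:prelim} fixes notation and recalls facts on balanced words and Markov numbers. Sections~\ref{sec:long} and~\ref{sec:short} prove Theorem~\ref{thm:trapped}. Sections~\ref{sec:dim} and~\ref{sec:local} deduce Theorems~\ref{thm:main} and~\ref{thm:local}. The appendix contains a lemma on Farey fractions.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:short}, $\eps$ is small, $t=3+\eps$ and $r=|\log\eps|$. Elements of $\Sigma(t)$ are called \emph{admissible}, and we omit $t$ from ``$t$-past'' and ``$t$-trapped''. Admissible sequences use only the \emph{digits} $1,2$, and they contain neither $121$ nor $212$ \cite[Section 2 and Lemma 3.1]{EGMR}. The sequences that we construct also have these properties.

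We call $a$ and $b$ \emph{letters}. For a word $u$ in $a,b$, we write $|u|$ for its number of letters and $|u|_a$ for its number of letters $a$. The transpose of a word $u$ is $u^*$, and its continuant is $K(u)$. We put $\varphi=(1+\sqrt5)/2$.

\subsection{Basic facts about $\lambda$}

We identify an infinite word $S$ with the number $[S_1;S_2,\dots]$. On words in $a,b$, the resulting order is lexicographic with $b<a$. Two standard principles are used throughout.

\emph{Locality.} If two sequences agree on $[i-n,i+n]$, then their values $\lambda_i$ differ by at most $2^{2-n}$.

\emph{Monotonicity.} If the position $i$ lies in the left-infinite word $P$, then $\lambda_i(PS)$ is monotone in $S$. Hence, if $S$ lies between the futures of two extensions of $P$, then $\lambda_i(PS)\le t$ at all positions of $P$.

The inequality $\lambda_i>3$ can only hold at a digit $2$ adjacent to a digit $1$. Such a digit belongs to a \emph{rising cut} $R^*11|22S$ or to a \emph{falling cut} $S^*22|11R$. Put $g(S)=[0;2,S]$. Since $[0;1,1,R]=1-g(R)$, the \emph{value} $\lambda_i$ of either cut is
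\begin{equation}\label{eq:cut}
3+g(S)-g(R).
\end{equation}
Let $\theta$ have $n$ digits, and let $q',q$ be the denominators of the last two convergents of $[0;2,\theta]$. Then
\begin{equation}\label{eq:diff}
g(\theta\alpha)-g(\theta\beta)=\frac{(-1)^n(\alpha-\beta)}{(q\alpha+q')(q\beta+q')}.
\end{equation}
Put $\mu(\theta)=K(2\theta2)=2q+q'$. Note that $\mu(\theta^*)=\mu(\theta)$.

\begin{lemma}\label{lem:mu}
Let $\theta$ be a word in $a,b$. If $\alpha$ begins with $a$ and $\beta$ begins with $b$, then
\[
0.55\le\mu(\theta)^2\,\bigl(g(\theta\alpha)-g(\theta\beta)\bigr)\le1.
\]
Moreover, adding a letter at either end of $\theta$ at least doubles $\mu(\theta)$.
\end{lemma}

\begin{proof}
Let $A=\alpha-2\in[0.36,0.43]$, $B=2-\beta\in[0.26,0.43]$ and $u=q/\mu(\theta)\in[1/3,1/2]$. By \eqref{eq:diff}, the middle term is $A/(1+Au)+B/(1-Bu)$, which lies in $[0.58,0.93]$. The last claim follows from $\mu(\theta b)=5q+3q'$ and $\mu(\theta a)=12q+5q'$, and from transposition.
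\end{proof}

\subsection{Balanced words}

We refer to \cite[Chapter 2]{Lot} for background. For a finite word $u$ in $a,b$, let
\[
J(u)=\bigl\{\alpha\in(0,1)\ \big|\ \bigl||f|_a-\alpha|f|\bigr|<1\text{ for every factor }f\text{ of }u\bigr\}.
\]
This open interval is nonempty exactly when $u$ is balanced. It consists of the slopes of the mechanical words containing $u$, so
\begin{equation}\label{eq:J}
J(u)=J(ua)\cup J(ub).
\end{equation}
In particular, every balanced word extends to an infinite balanced word. If $J(u)$ contains a fraction with denominator $q$, then all factors of length $q$ have the same number of letters $a$, so $u$ has period $q$.

We also use the theorem of Fine and Wilf: a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$.

\begin{lemma}\label{lem:connect}
Let $u$ be a balanced word of length $n$. There is a word $w$ such that all factors of length $n$ of $uwb^\infty$ are balanced.
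\end{lemma}

\begin{proof}
Suppose that $u,u'$ have length $n$ and that $J(u)\cap J(u')\ne\emptyset$. Then both occur infinitely often in one Sturmian word, so we can pass from $u$ to $u'$ through balanced words of length $n$. The open intervals $J(u')$ cover the connected set $(0,1)$. Hence we can reach $b^n$ in finitely many such steps.
\end{proof}

A \emph{bump} is an unbalanced word whose proper factors are all balanced. By a theorem of Fici \cite[Theorem 5.1]{Fic}, the bumps are obtained from non-primitive Christoffel words by exchanging the first and last letters. Explicitly, they are the words
\[
B=xpx\,(ypx)^{k-1}\,ypy,\qquad\{x,y\}=\{a,b\},\quad k\ge1,
\]
where $bpa$ is a primitive Christoffel word. The word $p$ is a palindrome. We call $B$ \emph{rising} if $y=a$ and \emph{falling} if $y=b$. We attach to it
\[
d=|p|+2,\qquad\rho(B)=\frac{|p|_a+1}{d},\qquad N(B)=kd,\qquad\theta_B=p(xyp)^{k-1}.
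\]
The reduced fraction $\rho(B)$ is the \emph{slope} of $B$, and $\mu(B):=\mu(\theta_B)$ is its \emph{size}. Observe that
\begin{equation}\label{eq:B}
B=xpxy\,\theta_B\,y=x\,\theta_B\,xypy.
\end{equation}
The \emph{interior} of $B$ is obtained by deleting both end letters. It has period $d$, and each of its factors of length $d$ has $|p|_a+1$ letters $a$. In particular, $xpx$ and $ypy$ each occur only once in $B$.

Let $B'$ and $B''$ be the words obtained by deleting the last and the first letter of $B$, respectively.

\begin{lemma}\label{lem:I}
Let $B$ be a bump of slope $\rho$. If $B$ is rising, then $\sup J(B')=\rho=\inf J(B'')$. If $B$ is falling, then $\sup J(B'')=\rho=\inf J(B')$. The interval
\[
I(B)=J(B')\cup\{\rho\}\cup J(B'')
\]
contains no fraction other than $\rho$ with denominator less than $N(B)$.
\end{lemma}

\begin{proof}
Suppose that $B$ is rising; the other case is symmetric. For the prefixes $f$ of $(apb)^{k+1}$, the numbers $|f|_a-\rho|f|$ lie in $[0,1)$, and they vanish for the empty and the full prefix. Exchanging the end letters amounts to replacing these two values by $1$. So $\bigl||f|_a-\rho|f|\bigr|\le1$ for all factors of $B$, and $\rho$ lies in the closures of $J(B')$ and $J(B'')$. The factor $bpb$ puts $J(B')$ below $\rho$, and the factor $apa$ puts $J(B'')$ above $\rho$.

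Finally, a period $q<kd$ of $B'$ or $B''$ would produce a second occurrence of $bpb$ or $apa$.
\end{proof}

\subsection{Markov numbers}\label{sec:markov}

We need the following classical facts \cite{Aig,Reu}. Let $M_u$ be the product of the matrices $\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$ over the digits $c$ of $u$. If $w$ is a primitive Christoffel word and $\rho=|w|_a/|w|$, then $\operatorname{tr}M_w=3m(\rho)$, where $m(\rho)$ is a Markov number. If $w=bpa$, then $m(\rho)=K(2p2)\ge5$.

Let $\rho\in(0,1)$ have Farey parents $\rho',\rho''$, and let $m,m',m''$ be the three Markov numbers. Starting from $\rho'$ and taking the mediant with $\rho$ repeatedly gives Markov numbers $x_n$ with
\begin{equation}\label{eq:rec}
x_{-1}=m'',\qquad x_0=m',\qquad x_{n+1}=3mx_n-x_{n-1}.
\end{equation}
If the parents are labelled so that $m'<m''$, then $m''\ge2m'$ and $m\ge2m''$.

For $\rho$ with denominator $d$, define $\psi(\rho)>0$ by $2\cosh(d\psi(\rho))=3m(\rho)$. By the work of McShane--Rivin \cite{MR} and Fock \cite{Foc}, $\psi$ is the restriction of a norm on $\mathbb R^2$ to a segment. It therefore extends to a Lipschitz function on $[0,1]$. Since $M_a\ge M_b$ entrywise, we have $\psi\ge2\log\varphi>0.96$.

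\begin{lemma}\label{lem:size}
A bump with slope $\rho$ and $N(B)=N=kd$ has size
\[
\mu(B)=m(\rho)\,\frac{\sinh(N\psi(\rho))}{\sinh(d\psi(\rho))}=\frac23\coth(d\psi(\rho))\sinh(N\psi(\rho)).
\]
Here $1<\coth(d\psi(\rho))<1.01$.
\end{lemma}

\begin{proof}
The size is the upper left entry $\mu_k$ of $M_2M_pM_{bap}^{\,k-1}M_2$. By the Cayley--Hamilton theorem, $\mu_{k+1}=3m(\rho)\mu_k-\mu_{k-1}$. We have $\mu_1=m(\rho)$. Also $\mu_0$ is the upper left entry of $M_2^{-1}M_b^{-1}M_2$, which is $0$. This gives the formula. The last claim follows from $m(\rho)\ge5$.
\end{proof}

\section{Trapped pasts with long runs}\label{sec:long}

We say that a past $P$ \emph{branches} if both $P1$ and $P2$ are pasts. Put $T=\lfloor c_1r^2\rfloor$, where $c_1>0$ is a sufficiently small absolute constant. This section and the next prove the following statement.

\begin{proposition}\label{prop:branch}
If a trapped past $P$ branches, then $P1$ or $P2$ has only one continuation of $T$ digits.
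\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:trapped}]
A past that prolongs a trapped past is trapped. Let $f(n)$ be the largest number of continuations of $n$ digits of a trapped past. Proposition~\ref{prop:branch} gives $f(n)\le f(n-1)+1$ for $1\le n\le T$, and $f(0)=1$.
\end{proof}

\subsection{Constraints for runs}

A \emph{run} is a maximal block of equal digits. For $c\in\{1,2\}$, put
\[
c'=3-c,\qquad\tau_c=[c;c,c,\dots]^{-2},\qquad\kappa_c=r/|\log\tau_c|.
\]
Thus $\tau_c<0.382$ and $\tau_c^{\kappa_c}=\eps$. Part (i) of the next lemma is essentially in \cite[Section 3.1]{EGMR}.

\begin{lemma}\label{lem:runs}
There is a constant $C$ such that the following hold in every admissible sequence.
\begin{enumerate}
\item[(i)] A run of $c$ of length less than $\kappa_c-C$ has even length.
\item[(ii)] If a run of $c$ of length $s\le\infty$ is followed by $c'c'$ and then by exactly $s'\ge0$ digits $c$, then $s'\ge\min\{s-2,\kappa_c-C\}$. The same holds to the left.
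\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cut at the end of the run in (ii). If $s'\ne s-2$, its two sides $R,S$ agree for exactly $n=\min\{s-2,s'\}$ digits. By \eqref{eq:diff}, we have $g(S)-g(R)\gg\tau_c^{\,n}$ in two cases: when $n=s-2$ is odd, and when $n=s'$ is even. So neither case occurs with $n<\kappa_c-C$.

If (i) fails, take a shortest odd run of $c$, of length $s\ge3$. Then either $s'>s-2$, or $s'$ is even and less than $s-2$. Both have just been excluded. If (ii) fails, then $s'$ is even by (i) and $s'<s-2$, which is again excluded.
\end{proof}

In the rest of this section, $P$ is a trapped past that branches. We make the following assumption.

\begin{itemize}
\item[(L)] For some $c$, some extension of $P$ has a run of $c$ of length at least $0.9\kappa_c$ within $2T$ digits of the end of $P$.
\end{itemize}

Write $\kappa=\kappa_c$, $\tau=\tau_c$ and $x=-\tau$, with $x^\infty=0$. By Lemma~\ref{lem:runs}(ii), the next $0.01\kappa$ runs of $c$ on each side of the given run, as far as they exist, have length at least $0.88\kappa$. They are separated by blocks $c'c'$. As $c_1$ is small, the end of $P$ lies among the first $0.005\kappa$ of them.

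The word $P$ is not constant, since it is trapped. As it branches, it has the form $P=P_0c^s$, where $P_0$ ends with a separator $c'c'$ and $s\ge1$. By Lemma~\ref{lem:runs}(ii) again, every extension has the form
\[
P_0\,c^{s_1}c'c'\,c^{s_2}c'c'\ldots,\qquad s_i\ge0.88\kappa-2i,
\]
at least for $i\le0.06\kappa$. These lengths are finite because $P$ is trapped. We only consider the first $0.05\kappa$ runs, so all the runs below have length at least $0.7\kappa$.

\subsection{Pairs of consecutive runs}

The M\"obius map $z\mapsto c+1/z$ has multiplier $x$ at its attracting fixed point. Linearizing it gives
\[
g(c^nc'c'c^m\ldots)-g(c^\infty)=\pm\gamma x^n+O(\tau^{2n}+\tau^{n+m}).
\]
Here $\gamma>0$ depends only on $c$, and the sign is $+$ for $c=1$ and $-$ for $c=2$. Consider a separator between runs of lengths $u\le v\le\infty$. By \eqref{eq:cut}, the larger value of its two cuts is
\[
3+\gamma G(u,v)+O(\eps^{1.4}),\qquad G(u,v)=\max\{x^u-x^{v-2},\,x^v-x^{u-2}\}.
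\]
If $u$ is even and $v\in\{u,u+2\}$, then $G(u,v)\le0$. Otherwise
\[
(1-\tau^2)\tau^i\le G(u,v)\le(1+\tau)\tau^i,\qquad
i=\begin{cases}u-2&u\text{ odd},\\u-1&u\text{ even},\ v=u+1,\\u&u\text{ even},\ v\ge u+3.\end{cases}
\]

Let $j=\kappa+O(1)$ be the integer with $0.7\tau^j\le\eps/\gamma<0.7\tau^{j-1}$. Call a pair of lengths \emph{safe} if both cuts have value at most $t$ whenever the neighbouring runs have length at least $0.7\kappa$. We have $1-\tau^2>0.85$ and $\tau(1+\tau)<0.53$. So pairs with $i<j$ do not occur in extensions of $P$, and pairs with $i>j$ are safe.

Call a length \emph{large} if it is even and greater than $j$, or odd and greater than $j+2$, or infinite. We obtain three rules.
\begin{enumerate}
\item[(a)] In an extension, odd runs have length at least $j+2$.
\item[(b)] In an extension, the neighbours of a run of even length $u<j$ have length at most $u+2$.
\item[(c)] Two large lengths form a safe pair. So do two even lengths that differ by at most $2$.
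\end{enumerate}
Call a length \emph{free} if it is even or large. By (c), from a free length we can reach an infinite run through safe pairs: increase the length by $2$ until it is large, and then pass to $\infty$.

\subsection{Proof of Proposition~\ref{prop:branch} under (L)}

Words with the same initial runs $s_1,\dots,s_n$ are ordered monotonically by $x^{s_{n+1}}$. The direction of this order is preserved after an even run and reversed after an odd run.

The extensions of $Pc'$ have $s_1=s$. Take an extension of $Pc$, with $s_1=s'>s$. If $s$ and $s'$ had different parities, then $P_0c^\infty$ would lie between two extensions of $P$. It would be admissible by monotonicity, contrary to $P$ being trapped.

If $s'>s+2$, then the words with $s_1=s+2$ lie between two extensions, and $s+2$ is free by (a). Continuing through safe pairs gives the same contradiction. So $s'=s+2$. We call the extensions with $s_1=s$ the \emph{short branch}, and those with $s_1=s+2$ the \emph{long branch}.

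Suppose that all members of one branch share $s_1,\dots,s_n$, and that the pairs $(s_i,s_{i+1})$ with $i<n$ are safe. Say that the \emph{pull} after $s_n$ is \emph{up} if increasing $x^{s_{n+1}}$ moves the word towards the other branch, and \emph{down} otherwise. After $s_1$, the pull is up on the long branch and down on the short branch, for either parity of $s$. The pull is reversed by odd runs only.

The argument just used gives the following rule. If $u$ is free and $(s_n,u)$ is safe, then every member of the branch satisfies
\begin{equation}\label{eq:pull}
x^{s_{n+1}}\ge x^u\ \text{ if the pull is up},\qquad x^{s_{n+1}}\le x^u\ \text{ if it is down}.
\end{equation}
Indeed, otherwise the runs $s_1,\dots,s_n,u$, continued through safe pairs to $\infty$, give an admissible sequence between the two branches.

Let $j'$ be the least even integer greater than $j$. Suppose that the pull is up and $s_n$ is free. We apply \eqref{eq:pull} with $u=s_n-2$ or $u=j'$, and then use (b). This gives:
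\begin{enumerate}
\item[(U1)] If $s_n$ is even and $s_n\le j'$, then $s_{n+1}=s_n-2$.
\item[(U2)] Otherwise $s_n\ge j+3$. Then either $s_{n+1}=j'$, or $j$ is even and $s_{n+1}=j$.
\end{enumerate}
Once (U1) applies, it keeps applying. So if it applies for some $n\le3$, then the first $0.05\kappa$ runs of the branch are determined. These cover more than $T$ digits beyond $P$, and we are done.

\smallskip
\noindent\textbf{Case 1:} $j$ is odd, or $s+2\le j'$. The length $s+2$ is free. On the long branch, (U1) applies to $s_1$ or, by (U2), to $s_2=j'$.

\smallskip
\noindent\textbf{Case 2:} $j$ is even and $s>j$. By (a), $s$ is large. On the short branch, \eqref{eq:pull} with $u=j+3$ and (a) give $s_2=j+3$. The pull is now up, so $s_3\in\{j,j+2\}$. If $s_3=j$ never occurs, then (U1) applies to $s_3=j+2$.

If it does occur, then $\gamma(1+\tau)\tau^j\le\eps+O(\eps^{1.4})$. But $G(j,s+2)\le(1+\tau^3)\tau^j$, so the pair $(s+2,j)$ is safe. On the long branch, \eqref{eq:pull} with $u=j$ and (b) give $s_2=j$, and (U1) applies. \qed

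\section{Trapped pasts with short runs}\label{sec:short}

\subsection{Bumps and cuts}

The first two lemmas show that, for words in $a,b$, admissibility is almost equivalent to the absence of bumps of size below $\eps^{-1/2}$. The idea of playing two cuts against each other comes from the treatment of the words $aa(ba)^kbb$ in \cite[Section 3.2]{EGMR}.

\begin{lemma}\label{lem:bump}
Every bump $B$ in an admissible sequence satisfies $\eps\mu(B)^2\ge1/2$.
\end{lemma}

\begin{proof}
After transposing, we may assume that $B$ is rising. Write the sequence as $\ldots bpb|aS$, where $S$ begins with $\theta_Ba$. The word $S_0=(pba)^\infty$ begins with $\theta_Bb$. By Lemma~\ref{lem:mu},
\[
\Delta:=g(S)-g(S_0)\ge0.55\,\mu(B)^{-2}.
\]
If the digit before $B$ is $1$, then the left side $R=pb1\ldots$ of the cut is less than $S_0$. So $\eps\ge\Delta$, and we are done.

Otherwise the sequence is $L^*a|bpb|aS$. Its two marked cuts give
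\[
g(S)-g(pbaL)\le\eps,\qquad g(L)-g(pbaS)\le\eps.
\]
The map $g(z)\mapsto g(pbaz)$ is increasing and fixes $g(S_0)$. It is $10^{-2}$-Lipschitz, by \eqref{eq:diff} with $q\ge31$ and $q'\ge13$. Hence $g(L)-g(S_0)\le\eps+10^{-2}\Delta$, and then
\[
\Delta\le\eps+10^{-2}(\eps+10^{-2}\Delta).
\]
This gives $\eps\ge0.99\Delta\ge\mu(B)^{-2}/2$.
\end{proof}

\begin{lemma}\label{lem:cutbump}
Let $\{x,y\}=\{a,b\}$ and let $\theta$ be a word in $a,b$. The word $V=x\theta^*x|y\theta y$ contains a bump $B$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $\mu(\theta)\ge2\mu(B)$;
\item[(ii)] $\mu(\theta)=\mu(B)$, and $B$ ends with a letter $y$ to the right of the cut.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the letters of $V$ from $1$ to $2n$, and put $\iota(h)=2n+1-h$. Then $V_h=V_{\iota(h)}$ unless $h\in\{1,n,n+1,2n\}$. As $V$ is unbalanced, it contains a bump $B$, at positions $[i,j]$ say, with parameter $d$. Call the first $d$ and the last $d$ letters of $B$ its \emph{end blocks}. They are palindromes, and neither occurs in the interior of $B$.

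We claim that $i+d-1\ge n$ or $j-d+1\le n+1$. Suppose not. Then the end blocks lie in $[1,n-1]$ and $[n+2,2n]$. If $i>\iota(j)$, the mirror image of the first block lies in the interior of $B$, which is impossible. The case $i<\iota(j)$ is symmetric.

If $i=\iota(j)$, then $V_i\ne V_j$ forces $B=V$. Its interior has period $d$, with $2\le d\le n-1$. So
\[
V_n=V_{n+d}=V_{n+1-d}=V_{n+1},
\]
a contradiction. This proves the claim.

By \eqref{eq:B}, the word $\theta_B$ occupies both $[i+d+1,j-1]$ and $[i+1,j-d-1]$. By the claim, the former lies in $\theta$ or the latter lies in $\theta^*$. If $\theta_B$ is shorter than $\theta$, then Lemma~\ref{lem:mu} gives (i). Otherwise either $j=2n$, or $i=1$ and $j=n+d$. Both give (ii).
\end{proof}

We call a bump \emph{critical} if $\eps\mu(B)^2<1$. By Lemma~\ref{lem:bump}, the sizes of two critical bumps occurring in admissible sequences differ by a factor of at most $\sqrt2$.

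\subsection{Forced continuations}

Now let $P$ be a trapped past that branches and does not satisfy (L). By Lemma~\ref{lem:runs}(i), every extension is a word in $a,b$ within $2T$ digits of the end of $P$. In this range, branching can only occur between letters. So $Pa$ and $Pb$ are pasts. Let $Z$ be the word formed by the last $\lceil3r\rceil$ letters of $P$.

\begin{lemma}\label{lem:forced}
Suppose that $Pbu$ branches, where $|u|\le T/2$. Then $Zbua$ has a prefix $Y_+$, longer than $Zb$, such that:
\begin{enumerate}
\item[(i)] $Y_+$ ends with a critical rising bump $B_+$;
\item[(ii)] if $Qb$ is a prefix of $Y_+$ longer than $Zb$, then $Qa$ ends with a critical rising bump.
\end{enumerate}
Symmetrically, if $Pau'$ branches and $|u'|\le T/2$, we obtain a prefix $Y_-$ of $Zau'b$ ending with a critical falling bump $B_-$. It satisfies (ii) with $a,b$ exchanged and with falling bumps.
\end{lemma}

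\begin{proof}
Consider the prefixes $Qb$ of $Zbub$ that are longer than $Zb$. If $Qa$ always ends with a critical bump, take $Y_+=Zbua$. Otherwise, let $Qb$ be the shortest one for which it does not. It suffices to show that $Q$ contains a critical rising bump ending after $Zb$. Suppose that it does not.

Extend the longest balanced suffix of $Qa$ to an infinite balanced word, by appending a word $z$. No bump of $Qaz$ ends in $z$. Indeed, the part of such a bump lying in $Qa$ would be a balanced suffix, so the whole bump would lie in our balanced word.

By Lemma~\ref{lem:bump} and the choice of $Q$, every bump of $Qaz$ has $\eps\mu^2\ge1/2$. Rising bumps that end after $Zb$ have $\eps\mu^2\ge1$, and no falling bump ends after $Q$.

Let $\omega$ be obtained from $P$ by replacing its suffix $Z$ with $Qaz$. We show that $\omega$ is admissible, which contradicts that $P$ is trapped.

The sequence $\omega$ lies between an extension through $Qb$ and an extension through $Za$. So $\lambda_i(\omega)\le t$ at all positions of $P$. Next, take a falling cut with both letters in $Q$. By \eqref{eq:cut}, its value is smaller than in the extension through $Qb$.

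There remain the rising cuts whose second letter comes after $Zb$, and the falling cuts whose second letter is in $z$. If the two sides of such a cut agree for $\lfloor r\rfloor$ letters, then its value is at most $t$ by \eqref{eq:diff}. Otherwise, either its value is less than $3$, or it is the centre of a factor $x\theta^*x|y\theta y$ of $Qaz$. In both cases of Lemma~\ref{lem:cutbump}, the properties listed above give $\eps\mu(\theta)^2\ge1$. By Lemma~\ref{lem:mu}, the value is at most $t$.
\end{proof}

\begin{lemma}\label{lem:drift}
If both hypotheses of Lemma~\ref{lem:forced} hold, then $\rho(B_-)<\rho(B_+)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the slope is monotone.} For a word $Q$, let $S(Q)$ be its longest balanced suffix, and put $\sigma(Q)=\sup J(S(Q))$. We claim that $\sigma$ is nondecreasing along the prefixes of $Y_+$, from $Zb$ on. Write $S=S(Q)$. There are three cases.
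\begin{itemize}
\item The next letter is $b$. By Lemma~\ref{lem:forced}(ii), $Sa$ is unbalanced. So $J(Sb)=J(S)$ by \eqref{eq:J}.
\item The next letter is $a$, and $Sa$ is balanced. The number $\sigma(Q)$ is the minimum of $1$ and of the ratios $(|f|_a+1)/|f|$ over the factors $f$ of $S$. Appending $a$ to $f$ moves this ratio towards $1$. So $\sigma(Qa)=\sigma(Q)$.
\item The next letter is $a$, and $Sa$ is unbalanced. Then $Qa$ ends with a rising bump $B$, and $S(Qa)=B''$. By Lemma~\ref{lem:I}, $\sigma(Q)\le\rho(B)<\sigma(Qa)$.
\end{itemize}
The last letter of $Y_+$ falls under the third case. With the symmetric argument for $Y_-$, we get
\begin{equation}\label{eq:drift}
\rho(B_+)\ge\sup J(S(Zb)),\qquad\rho(B_-)\le\inf J(S(Za)).
\end{equation}
Either inequality remains true after shortening $Z$ on the left, provided that the corresponding bumps in Lemma~\ref{lem:forced} do not meet the deleted part.

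\smallskip
\textbf{Step 2: neither $Za$ nor $Zb$ ends with a bump.} Put $S=S(Z)$. The nonempty open intervals $J(Sa)$ and $J(Sb)$ have connected union, by \eqref{eq:J}. So they intersect, and \eqref{eq:drift} gives the result.

\smallskip
\textbf{Step 3: one of them ends with a bump.} Suppose that $Zy$ ends with $B_0=xpx(ypx)^{k-1}ypy$, of slope $\rho$. Then $Zx$ ends with $V=xpx(ypx)^k$, in which $xpx$ occurs only once.

We claim that a bump $B_1$ that ends with $y$ and contains $V$ is not critical. Let $p_1,d_1,k_1$ be its parameters. The word $V$ ends with $x$, so it is a prefix of $B_1$ or lies in its interior.

Suppose that $V$ is a prefix. If $k_1d_1\le kd$, then $(k_1+1)d_1>(k+1)d$ gives $d<d_1\le kd$. The palindrome $xp_1x$ is then a prefix of $V$ that begins and ends with $xpx$, which is impossible. So $k_1d_1>kd$, and $\theta_{B_0}$ is a proper prefix of $\theta_{B_1}$. Hence $\mu(B_1)\ge2\mu(B_0)$.

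Suppose that $V$ lies in the interior. Then $V$ has period $d_1$, so $d_1>kd$. Its prefix $x\theta_{B_0}xy$, which has length $kd+1$, is therefore a factor of a cyclic conjugate of $bp_1a$. Hence
\[
3\mu(B_1)\ge\operatorname{tr}M_{bp_1a}\ge K(x\theta_{B_0}xy)\ge5\mu(B_0).
\]
For the last inequality, use $K(11\theta11)=K(2\theta2)$ and $K(22)=K(211)=5$. In both cases Lemma~\ref{lem:bump} gives $\eps\mu(B_1)^2\ge25/18$, which proves the claim.

Now say that $y=b$; the other case is symmetric. We have $S(Zb)=B_0''$, so $\rho(B_+)\ge\rho$ by \eqref{eq:drift} and Lemma~\ref{lem:I}. By the claim, in the second inequality of \eqref{eq:drift} we may shorten $Za$ to $V'=pa(bpa)^k$. This is a factor of $(bpa)^\infty$, so $\rho\in J(V')$. Thus $\rho(B_-)\le\inf J(V')<\rho$.
\end{proof}

\subsection{Critical bumps with different slopes are far apart}

\begin{lemma}\label{lem:apart}
There is $c_2>0$ with the following property, for small $\eps$. Let $Y_+,Y_-$ be words in $a,b$ of length at most $c_2r^2$ that occur in admissible sequences and have a common prefix $Z$ of length $\lceil3r\rceil$. If they end with critical bumps $B_+,B_-$, then $\rho(B_+)=\rho(B_-)$.
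\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $r\to\infty$ and $|Y_\pm|=o(r^2)$. We pass to subsequences freely. Write $\rho_\pm=\rho(B_\pm)$, $N_\pm=N(B_\pm)$ and $N=N_+$, and assume that $\rho_-<\rho_+$. In this proof, ``bump'' means an occurrence of a bump in $Y_+$ or $Y_-$.

\smallskip
\textbf{Step 1: all bumps are long.} By Lemmas~\ref{lem:size} and~\ref{lem:bump}, every bump satisfies
\[
N(B)\psi(\rho(B))\ge r/2-O(1),
\]
and $N_\pm\psi(\rho_\pm)=r/2+O(1)$. So there is $c_3>0$ such that all factors of length $\lfloor c_3r\rfloor$ are balanced, and the interior of every bump contains such a factor.

If two of these factors overlap in half their length, their frequencies of $a$ differ by $O(1/r)$. Any two of them are joined by $o(r)$ such steps, passing through $Z$ if needed. Hence all bumps have slope $\alpha+o(1)$, for one fixed $\alpha$. Since $\psi$ is continuous, we get
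\[
N_-=(1+o(1))N,\qquad N(B)\ge0.9N\ \text{ for every bump }B.
\]
Also $r\ll N\le r$.

\smallskip
\textbf{Step 2: few fractions lie between the slopes.} Let $Q=\lfloor0.8N\rfloor$. We claim that $[\rho_-,\rho_+]$ contains $o(N)$ fractions with denominator at most $Q$.

No bump contains another, so the bumps of $Y_+$ are ordered by position. Let $B_1,B_2$ be consecutive. The factor running from the second letter of $B_1$ to the penultimate letter of $B_2$ contains no bump. So it is balanced, and it contains $B_1''$ and $B_2'$. Thus $I(B_1)\cap I(B_2)\ne\emptyset$. The same holds in $Y_-$.

If $Z$ contains a bump, the two chains of intervals share a member. Otherwise, by the same argument, the first interval of each chain meets $J(Z)$. By the theorem of Fine and Wilf, $J(Z)$ contains at most one fraction with denominator at most $Q$. So, by Lemma~\ref{lem:I}, all but at most one of the fractions being counted are slopes of bumps with $d\le Q$.

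Two such bumps $B_1,B_2$ of the same word start at least $0.05N$ letters apart. Indeed, suppose not, with $B_1$ first. Their interiors then share at least
\[
N(B_1)+d_1-0.05N-2\ge d_1+d_2
\]
letters. The Christoffel words involved are primitive, so the theorem of Fine and Wilf gives $d_1=d_2$. But the last letter of $B_1$ breaks this period and lies in the interior of $B_2$, a contradiction. So there are $O(1+(|Y_+|+|Y_-|)/N)=o(N)$ such bumps, as claimed.

\smallskip
\textbf{Step 3: the sizes are not comparable.} By Lemma~\ref{lem:farey}, one of the following two cases holds. In each, we show that $\mu(B_+)$ and $\mu(B_-)$ differ by a factor of at least $2-o(1)$. This is a contradiction, since the factor is at most $\sqrt2$.

\emph{Case 1: $\rho_+-\rho_-=o(1/N)$.} The numbers $N_\pm\rho_\pm$ are integers and $\rho_+\ne\rho_-$, so $N_+\ne N_-$. As $\psi$ is Lipschitz and $\psi>0.96$,
\[
|N_+\psi(\rho_+)-N_-\psi(\rho_-)|\ge0.96-o(1).
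\]
By Lemma~\ref{lem:size}, the sizes differ by a factor greater than $2$.

\emph{Case 2: $|\rho_\pm-p/q|\le(1+o(1))/(qQ)$ for a fixed reduced fraction $p/q$.} Consider the integer vectors $w=(p,q)$ and $v_\pm=(N_\pm\rho_\pm,N_\pm)$. We have $|\det(v_\pm,w)|\le1.25+o(1)$, so these determinants lie in $\{-1,0,1\}$.

If $q=1$, then $|\rho_\pm-p|=1/N_\pm$, and we are back in Case 1. So let $q\ge2$, and write $w=w'+w''$ as the sum of its Farey parents. Each $v_\pm$ has one of the forms $nw$, $nw+w'$ and $nw+w''$, with $n\to\infty$.

Let $m'<m''<m$ be the Markov numbers of $w',w'',w$, and let $\xi>1$ satisfy $\xi+\xi^{-1}=3m$. By Lemma~\ref{lem:size} and \eqref{eq:rec}, the sizes for the three forms are $(1+o(1))\xi^n/(\xi-\xi^{-1})$ times
\[
m,\qquad m'\xi-m'',\qquad m''\xi-m',
\]
respectively. (These constants describe the corners of the norm ball; compare \cite{Gas}.) Since $\xi>2.9m$, $m\ge2m''$ and $m''\ge2m'$, we have
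\[
\frac{m'\xi-m''}{m}\ge2,\qquad\frac{m''\xi-m'}{m'\xi-m''}\ge\frac{m''}{m'}\ge2,\qquad\frac{m\xi}{m''\xi-m'}\ge\frac m{m''}\ge2.
\]
As $v_+\ne v_-$, the sizes differ by a factor of at least $2-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
The case (L) was treated in Section~\ref{sec:long}. Otherwise, suppose that both $P1$ and $P2$ have two continuations of $T$ digits. Then both hypotheses of Lemma~\ref{lem:forced} hold. By Lemma~\ref{lem:drift}, the resulting critical bumps have different slopes. If $c_1\le c_2$, this contradicts Lemma~\ref{lem:apart}.
\end{proof}

\section{The dimension of $\calM\setminus\calL$}\label{sec:dim}

From now on the level varies. All levels are greater than $3$ and close to $3$. For a level $s$, put $T_s=\lfloor c_1|\log(s-3)|^2\rfloor$ and
\[
\delta(s)=\frac{\log(T_s+1)}{2T_s\log\varphi}=O\left(\frac{\log|\log(s-3)|}{|\log(s-3)|^2}\right).
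\]
The function $\delta$ is nondecreasing. Note that if $s'<s$, then an $s'$-past that is $s$-trapped is also $s'$-trapped.

\begin{lemma}\label{lem:stable}
Let $s'<s$. There is $n$ such that, if two $s'$-pasts have the same last $n$ digits and the first is $s$-trapped, then the second is $s'$-trapped.
\end{lemma}

\begin{proof}
Call the pasts $P$ and $P'$. If $P'S\in\Sigma(s')$ and $n$ is large, then $PS\in\Sigma(s)$ by locality.
\end{proof}

For $s'<s$, consider the sequences in $\Sigma(s')$ that have an $s$-trapped past. Let $X(s',s)$ be the closure of the set of limit points of their forward shifts. It is a subshift.

For a subshift $X$, let $E(X)$ be the set of numbers $[0;z]$, with $z$ an infinite word in $1,2$, having the following property: for every $n$, all factors of $n$ digits of some tail of $z$ occur in $X$.

\begin{lemma}\label{lem:X}
If $X$ is $X(s',s)$ or its transpose, then the packing dimension of $E(X)$ is at most $\delta(s')$.
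\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}, every past of an element of $X(s',s)$ is $s'$-trapped. By Theorem~\ref{thm:trapped}, it has at most $T+1$ continuations of $T=T_{s'}$ digits. By compactness, every sufficiently long factor of $X(s',s)$ has at most $T+1$ such continuations within $X(s',s)$. So the number $f_n$ of factors of $n$ digits of $X$ is $O((T+1)^{n/T})$.

A cylinder of $l$ digits has length $O(\varphi^{-2l})$. Hence, for each $n$, the set $E(X)$ is a countable union of sets of upper box dimension at most $\log f_n/(2n\log\varphi)$. Now let $n\to\infty$.
\end{proof}

We say that $\omega\in\Sigma(t)$ \emph{escapes at level $t$} if, for every $s>t$, neither $\omega$ nor $\omega^*$ has an $s$-trapped past. The next lemma is a version of the connection criterion of \cite{MM} and \cite[Lemma 3.4]{MMPV}.

\begin{lemma}\label{lem:escape}
Suppose that $\omega$ escapes at level $t$. For every $n$ and $\eta>0$, there is a sequence of the form $1^\infty u1^\infty$ in $\Sigma(t+\eta)$ that agrees with $\omega$ on $[-n,n]$. If moreover $\mv(\omega)=t$, then $t\in\calL$.
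\end{lemma}

\begin{proof}
We may assume that $n$ is large. Take an element of $\Sigma(t+\eta/3)$ that agrees with $\omega$ on $(-\infty,n]$ and has a balanced right tail. Take another that agrees with $\omega$ on $[-n,\infty)$ and has a balanced left tail. Splicing them at $0$ gives, by locality, an element of $\Sigma(t+2\eta/3)$ with two balanced tails.

Far inside each tail, use Lemma~\ref{lem:connect} with a large length $l$ to pass to $b^\infty$. Consider a cut around which all factors of $l$ letters are balanced. Either its value is at most $3$, or its two sides agree for at least $l/2-2$ letters, since $x\theta^*xy\theta y$ is unbalanced. So its value is at most $3+\eta$ when $l$ is large. The remaining positions are controlled by locality. This proves the first claim.

The value $\mv(1^\infty u1^\infty)$ is the limit of the Markov values of the periodic sequences with periods $u1^l$. So it belongs to $\calL$. If $\mv(\omega)=t$, these values tend to $t$ as $n\to\infty$ and $\eta\to0$, and $\calL$ is closed.
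\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=3+\eps$ and $m\in(\calM\setminus\calL)\cap(3,t)$. By compactness, there is $\omega$ with $m=\mv(\omega)=\lambda_0(\omega)$. By Lemma~\ref{lem:escape}, $\omega$ does not escape at level $m$. So, after transposing if necessary, there are rationals $m<s'<s<t$ such that $\omega$ has an $s$-trapped past.

The limit points of the forward shifts of $\omega$ lie in $X(s',s)$. Hence $[0;\omega_1,\omega_2,\dots]\in E(X(s',s))$. Also $\omega_0=2$ and $[0;\omega_{-1},\omega_{-2},\dots]\in K_t$. Therefore
\[
(\calM\setminus\calL)\cap(3,t)\subseteq\bigcup_{\substack{3<s'<s<t\\s,s'\in\mathbb Q}}\bigl(2+K_t+E(X(s',s))\bigr).
\]
The Hausdorff dimension of a sum is at most the Hausdorff dimension of one summand plus the packing dimension of the other. By Lemma~\ref{lem:X},
\[
\dimH((\calM\setminus\calL)\cap(3,t))\le D(t)+\delta(t)=\tfrac12d(t)+\delta(t).
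\]
Together with \eqref{eq:d}, this gives the upper bound. The lower bound is \eqref{eq:lower}.
\end{proof}

\section{The local dimension of $\calL$}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Consider the compact set
\[
\Omega=\{\omega\in\Sigma(t)\mid\lambda_0(\omega)=t\}.
\]

\noindent\textbf{Case 1:} No element of $\Omega$ escapes at level $t$. By Lemma~\ref{lem:stable} and compactness, there are $s>t$ and a neighbourhood $U$ of $\Omega$ such that every element of $U\cap\Sigma(s)$, or its transpose, has an $s$-trapped past.

If $s'\in(t,s)$ is close enough to $t$, then every $\omega$ with $\mv(\omega)=\lambda_0(\omega)\in(2t-s',s')$ lies in $U$. If $\omega$ is periodic, then $\omega$ or $\omega^*$ lies in $X=X(s',s)$. Markov values of periodic sequences are dense in $\calL$, and $X$ is compact. So
\[
\calL\cap(2t-s',s')\subseteq\lambda_0(X)\subseteq\{1,2\}+E(X)+E(X^*).
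\]
By Lemma~\ref{lem:X}, $d_{\rm loc}(t)\le2\delta(s')$. Taking $s'<3+2\eps$ gives the second alternative.

\smallskip
\noindent\textbf{Case 2:} Some $\omega\in\Omega$ escapes at level $t$. We use the gluing construction of \cite{Mor18,EJM}. For a finite set of words $\mathcal B$, let $\Sigma(\mathcal B)$ be the set of their bi-infinite concatenations, and let $C(\mathcal B)$ be the associated Gauss--Cantor set.

Fix a small $\eta>0$. By \cite[Lemma 2]{Mor18}, there are $t'<t$ and $\mathcal B$ with $\Sigma(\mathcal B)\subseteq\Sigma(t')$ and $\dimH C(\mathcal B)>D(t)-\eta$. By \eqref{eq:d}, this dimension exceeds $\delta(t)$. Transposing the words of $\mathcal B$ does not change it.

Take $\zeta\in\Sigma(\mathcal B)$ with dense forward and backward orbits. If $\zeta$ had an $s$-trapped past with $s>t'$, then $\Sigma(\mathcal B)\subseteq X(t',s)$, contrary to Lemma~\ref{lem:X}. The same applies to $\zeta^*$. So $\zeta$ escapes at level $t'$.

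Apply Lemma~\ref{lem:escape} to $\zeta$, and split the resulting sequence near $0$, between two words of $\mathcal B$. By locality, we obtain words $w^-,w^+$ and a level $t''<t$ such that
\[
1^\infty w^-vw^+1^\infty\in\Sigma(t'')
\]
for every finite concatenation $v$ of words of $\mathcal B$.

Let $0<\eta'<(t-t'')/4$. Lemma~\ref{lem:escape}, applied to $\omega$, gives $u$ with $|\mv(1^\infty u1^\infty)-t|<\eta'$. Fix a large $l$, and consider the sequences
\[
Pw^+\,1^lu1^l\,(P'w^+)^*,
\]
where $P,P'$ are left-infinite concatenations of words of $\mathcal B$. Their Markov values are within $2\eta'$ of $t$ and are attained in the block $1^lu1^l$. These values belong to $\calL$. Indeed, replacing the far ends of $P$ and $P'$ by $1^\infty w^-$ approximates them by values of sequences whose two tails are $1^\infty$.

On $C(\mathcal B^*)\times C(\mathcal B^*)$, the Markov value is thus the maximum of finitely many continuous functions $\lambda_i$. One of them realizes the maximum on a product of cylinders. Its image there is a sum of two M\"obius images of $C(\mathcal B^*)$. These are regular Cantor sets that are not essentially affine. By Moreira's dimension formula \cite{Mor18,Mor23}, the sum has dimension $\min\{1,2\dimH C(\mathcal B)\}>d(t)-2\eta$.

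Letting $\eta'\to0$ and then $\eta\to0$ gives $d_{\rm loc}(t)\ge d(t)$. The reverse inequality follows from the continuity of $d$.
\end{proof}

\appendix
\section{An estimate on Farey fractions}

\begin{lemma}\label{lem:farey}
Consider a sequence of integers $Q\to\infty$ and of intervals $[\rho_-,\rho_+]\subseteq[0,1]$, each containing $o(Q)$ fractions with denominator at most $Q$. Along a subsequence, either $\rho_+-\rho_-=o(1/Q)$, or there is a fixed reduced fraction $p/q\in[0,1]$ with $|\rho_\pm-p/q|\le(1+o(1))/(qQ)$.
\end{lemma}

\begin{proof}
Consecutive Farey fractions of order $Q$ with denominators $q\le q'$ satisfy $q+q'>Q$. So the interval between them has length $1/(qq')\le2/(qQ)$. Consider the $o(Q)$ Farey intervals that meet $[\rho_-,\rho_+]$. Their total length tends to $0$. Hence, along a subsequence, the denominators of their endpoints are at least some $H\to\infty$, with the possible exception of one fixed fraction $p/q$.

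If there is such a fraction, remove the intervals adjacent to it. Each has length at most $1/(q(Q-q))$. At most two blocks of consecutive intervals remain. It suffices to show that the length $\Delta$ of a block is $o(1/Q)$.

Fractions with denominator less than $2h$ are $1/(4h^2)$-separated. So at most $2(1+4h^2\Delta)$ intervals of the block have their smaller denominator in $[h,2h)$, and each has length at most $2/(hQ)$. Summing over $h=H,2H,4H,\dots$ up to $Q/100$ gives a total length of at most $8/(HQ)+0.32\Delta$. The other intervals number $o(Q)$, and each has length $O(Q^{-2})$. Thus $\Delta\le0.32\Delta+o(1/Q)$.
\end{proof}

\end{document}
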